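\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\col}{\operatorname{col}}

\title{Non-complex cobordisms via Fox colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Borodzik and Tru\"ol: in each genus $g\geq 0$, some pair of quasipositive knots is joined by an optimal cobordism of genus $g$, yet by no ribbon cobordism of that genus in either direction, and hence by no complex cobordism. The knots are closures of explicit braids, and the obstruction is a count of Fox colorings. Neither branched covers nor knot tables are needed.
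\end{abstract}
\maketitle

\section{Introduction}

All knots and surfaces in this note are smooth and oriented. By a \emph{cobordism from $K_0$ to $K_1$} we mean a compact connected surface $\Sigma\subset S^3\times[0,1]$ bounded by the knots $-K_0\times\{0\}$ and $K_1\times\{1\}$. We call $\Sigma$ a \emph{concordance} if it has genus zero, and \emph{ribbon} if its height function is Morse and has no interior local maximum. The \emph{$4$-genus} $g_4(K)$ is the least genus of a cobordism from the unknot to $K$. The genus of $\Sigma$ is at least $|g_4(K_1)-g_4(K_0)|$, and $\Sigma$ is \emph{optimal} when equality holds.

These notions meet in the study of plane curves. If a non-singular algebraic curve in $\C^2$ cuts two concentric spheres transversally in knots, then its piece between the spheres is called a \emph{complex} cobordism. Such a cobordism has three well-known properties. After a small isotopy it is ribbon from the inner knot to the outer one, by the maximum principle \cite[Lemma~2.6]{Bor12}. It is optimal, by the local Thom conjecture \cite{KM93,Rud93}. Finally, its two ends are \emph{quasipositive} knots, that is, closures of braids that are products of conjugates of the Artin generators $\sigma_j$ \cite{Rud83,BO01}. Feller asked about a converse.

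\begin{quest}[\cite{Fel16}]
If two quasipositive knots are joined by an optimal cobordism, must they be joined by a complex one?
\end{quest}

Borodzik and Tru\"ol showed that the answer is no in every genus. Our purpose is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem~1.2]{BT26}}]\label{thm:main}
Let $g\geq 0$. There is a pair of quasipositive knots $K_0^g$, $K_1^g$ that is joined by an optimal cobordism of genus $g$, but by no ribbon cobordism of genus $g$ in either direction. In particular, no complex cobordism joins these knots.
\end{thm}

The proof in \cite{BT26} rests on an inequality of Livingston \cite[Corollary~5.4]{Liv}, which is derived from handle decompositions and equivariant homology of branched covers of $S^3\times[0,1]$. It is applied to connected sums with many copies of the mirrors of $8_{20}$ and $11n_{50}$, whose sliceness, quasipositivity and determinants are taken from a database.

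We replace both ingredients. For the obstruction, we follow the dimension of the space of Fox colorings along a ribbon cobordism: a birth raises it by one, and a saddle lowers it by at most one. For the examples, we use the braid $\sigma_2\sigma_1^n\sigma_2\sigma_1^{-n}$. Colorings modulo $p$ only see $n$ modulo $p$, and for $n=0$ and $n=1$ the braid collapses to $\sigma_2^2$ and $\sigma_1\sigma_2$. So there is no determinant or homology group to compute. Besides the facts on complex cobordisms listed above, we quote only the invariance of Fox colorings and the classical value $g_4(T_{2,2g+1})=g$.

The overall plan is not new. Adding slice summands and using the primes $3$ and $5$, one for each direction, is the strategy of \cite{BT26}, and it already appears for pretzel knots in \cite[Section~5]{Liv}. The inequality we obtain is a case of Livingston's (see Remark~\ref{rem:livingston}), and the properties of colorings behind it are classical \cite{Prz98}. What this note contributes is the direct derivation of the inequality and a choice of examples that can be checked by inspection. We do not address the separate result \cite[Proposition~1.3]{BT26} on strongly quasipositive knots.

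\subsubsection*{Organization.}
Section~\ref{sec:colorings} treats colorings and the resulting obstruction. The knots are constructed in Section~\ref{sec:proof}, where Theorem~\ref{thm:main} is proved.

\section{Background on Fox colorings of links}\label{sec:colorings}

\subsection{Classical results}

Let $p$ be an odd prime. A \emph{$p$-coloring} of a link diagram labels its arcs by elements of $\F_p$ so that, at each crossing, the labels of the two under-arcs add up to twice the label of the over-arc. The $p$-colorings form an $\F_p$-vector space. Its dimension is preserved by Reidemeister moves \cite[Lemma~2.2(a)]{Prz98}, so it is an invariant of the unoriented link $L$, which we denote by $\col_p(L)$. Constant labelings are colorings, so $\col_p(L)\geq 1$. Directly from the definition, $\col_p$ equals $1$ on the unknot and is additive under split union.

The next two lemmas are standard; compare \cite[Lemma~2.2]{Prz98} and, for the first, \cite[Lemma~5.1]{AK14}. We include their proofs.

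\begin{lem}\label{lem:saddle}
If $L'$ is obtained from $L$ by a saddle move, then $\col_p(L')\geq\col_p(L)-1$.
\end{lem}
\begin{proof}
After shrinking the band, $L$ and $L'$ have diagrams that agree outside a disk, inside which each consists of two strands without crossings. The colorings of $L$ that give these two strands the same label form a subspace of codimension at most one. Each of them has the same label at all four endpoints, so it is also a coloring of $L'$.
\end{proof}

\begin{lem}\label{lem:braid}
Let $L$ be the closure of a braid $\sigma_{j_1}^{n_1}\cdots\sigma_{j_r}^{n_r}\in B_s$. Then $\col_p(L)\leq s$, and $\col_p(L)$ depends on the exponents $n_i$ only modulo $p$.
\end{lem}
\begin{proof}
The labels at the top of the braid determine all others. Passing through $\sigma_j$ changes the labels $(x,y)$ in positions $j,j+1$ to
\[
(y,\,2y-x)=(x+d,\,y+d),\qquad\text{where } d=y-x.
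\]
The difference $d$ is unchanged, so $\sigma_j^n$ acts by $(x,y)\mapsto(x+nd,\,y+nd)$ for all $n\in\Z$. This map depends only on $n$ modulo $p$. The colorings of $L$ are the vectors in $\F_p^s$ fixed by the action of the whole braid, and both claims follow.
\end{proof}

\subsection{The obstruction}

\begin{prop}\label{prop:ribbon}
If there is a ribbon cobordism of genus $g$ from a knot $K$ to a knot $K'$, then
\[
\col_p(K')\geq\col_p(K)-2g.
\]
\end{prop}
\begin{proof}
Perturb the cobordism so that its critical points lie at distinct heights. Its level sets then lead from $K$ to $K'$ by isotopies, saddle moves, and some number $b$ of births of split unknots. The Euler characteristic is $-2g$, so there are $b+2g$ saddle moves. Each birth raises $\col_p$ by one, and by Lemma~\ref{lem:saddle} each saddle move lowers it by at most one. Hence $\col_p(K')\geq\col_p(K)+b-(b+2g)$.
\end{proof}

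\begin{rem}\label{rem:livingston}
If the cobordism is allowed $c_2$ local maxima, the same count gives $\col_p(K')\geq\col_p(K)-2g-2c_2$. For a knot, $\col_p-1$ is the first Betti number over $\F_p$ of the double branched cover \cite[Lemma~3.2 and Theorem~3.3]{Prz98}. We thus recover the form of Livingston's inequality that is quoted in \cite{BT26}. This will not be used below.
\end{rem}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.2}}\label{sec:proof}

We first describe a way of modifying a knot within its concordance class. For $n\in\Z$ put
\[
w_j(n)=\sigma_{j+1}\cdot\sigma_j^{n}\sigma_{j+1}\sigma_j^{-n}.
\]
Let $\alpha\in B_s$ be a quasipositive braid whose closure is a knot $K$. For $m\geq 1$, let $K(m,n)$ be the closure of
\begin{equation}\label{eq:braid}
\alpha\cdot w_s(n)\,w_{s+2}(n)\cdots w_{s+2m-2}(n)\in B_{s+2m}.
\end{equation}

\begin{prop}\label{prop:construction}
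Let $n$ be odd. Then $K(m,n)$ is a quasipositive knot concordant to $K$. Moreover, for every odd prime $p$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $n\equiv 1 \pmod p$, then $\col_p(K(m,n))=\col_p(K)$;
\item if $n\equiv 0 \pmod p$, then $\col_p(K(m,n))\geq m+1$.
\end{enumerate}
\end{prop}
\begin{proof}
The braid relation gives $w_j(1)=\sigma_j\sigma_{j+1}$. So for $n=1$ the braid \eqref{eq:braid} is the iterated Markov stabilization $\alpha\,\sigma_s\sigma_{s+1}\cdots\sigma_{s+2m-1}$, and $K(m,1)=K$. Since $w_j(0)=\sigma_{j+1}^2$, the link $K(m,0)$ is the split union of $K$ and $m$ Hopf links. Now (a) and (b) follow from Lemma~\ref{lem:braid}.

The braid \eqref{eq:braid} is visibly quasipositive. For odd $n$ it induces the same permutation as for $n=1$, so its closure is a knot.

To find the concordance, delete the two letters $\sigma_{j+1}$ from each factor $w_j(n)$. This amounts to $2m$ oriented saddle moves. The remaining powers of $\sigma_j$ cancel, leaving the split union of $K$ and an unlink with $2m$ components. Cap off the unlink with $2m$ disks. The resulting cobordism between $K(m,n)$ and $K$ is connected, because the saddle moves started from a knot. Its Euler characteristic is $-2m+2m=0$, so it is an annulus.
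\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ be the unknot and $T=T_{2,2g+1}$, presented as the closures of $\sigma_1$ and $\sigma_1^{2g+1}$ in $B_2$. Define
\[
K_0^g=U(2g+2,\,21),\qquad K_1^g=T(2g+2,\,25).
\]
By Proposition~\ref{prop:construction}, these are quasipositive knots concordant to $U$ and $T$, respectively. The knot $T$ has Seifert genus $g$ and signature $\pm2g$, so $g_4(T)=g$ by Murasugi's bound $|\operatorname{sign}|\leq 2g_4$ \cite{Mur65}. Therefore $g_4(K_0^g)=0$ and $g_4(K_1^g)=g$. Stacking the two concordances with a genus $g$ cobordism from $U$ to $T$ gives an optimal cobordism of genus $g$ from $K_0^g$ to $K_1^g$.

The residues of $21$ modulo $3$ and $5$ are $0$ and $1$, while those of $25$ are $1$ and $0$. By Lemma~\ref{lem:braid}, $\col_p$ is at most $2$ on $U$ and $T$. Proposition~\ref{prop:construction} therefore gives
\begin{align*}
\col_3(K_0^g)&\geq 2g+3, & \col_3(K_1^g)&\leq 2,\\
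\col_5(K_1^g)&\geq 2g+3, & \col_5(K_0^g)&\leq 2.
\end{align*}
By Proposition~\ref{prop:ribbon}, the first line excludes a ribbon cobordism of genus $g$ from $K_0^g$ to $K_1^g$, and the second excludes one from $K_1^g$ to $K_0^g$. A complex cobordism between these knots would be optimal, hence of genus $g$, and ribbon in one of the two directions. So there is none.
\end{proof}

We end by comparing the construction with that of \cite{BT26}. The knot $K(m,n)$ is the connected sum of $K$ with $m$ copies of the closure of $w_1(n)\in B_3$. For $n=3$ this summand is the mirror of $8_{20}$ used there. The argument above also yields the more general \cite[Proposition~3.1]{BT26}. Indeed, let $K$ and $K'$ be any quasipositive knots joined by a cobordism of genus $g$, and take $m\geq 2g+\max\{\col_5(K),\col_3(K')\}$. Then $K(m,21)$ and $K'(m,25)$ are quasipositive knots concordant to $K$ and $K'$, so they too are joined by a cobordism of genus $g$. By Propositions~\ref{prop:ribbon} and~\ref{prop:construction}, no such cobordism is ribbon in either direction.

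\end{document}
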